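\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\Sym}{Sym}
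\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A smooth projective model for quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring of symmetric functions is the cohomology ring of the infinite Grassmannian, an increasing union of smooth projective varieties. The ring $\QSym$ of quasisymmetric functions has several algebro-geometric models, but they are either singular or Artin stacks with positive-dimensional stabilizers.

We prove that $\QSym$ is also the cohomology ring of a smooth projective ind-variety. More precisely, the non-normal ind-variety $J\C\bP^\infty$ of Pechenik and Satriano admits a closed embedding into a smooth projective ind-variety that is a homotopy equivalence. In particular, the loop space $\Omega\Sigma\C\bP^\infty$ has the homotopy type of a smooth projective ind-variety. The monomial quasisymmetric functions appear as multiple-point classes of an ample divisor whose branches are totally ordered.
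\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a connected CW complex with basepoint $e$. Its \newword{James reduced product} $JX$ is the monoid of words in the points of $X$, with $e$ identified with the empty word. The words of length at most $n$ form a subspace $J_nX$, and I.~James \cite{James} proved that $JX\simeq\Omega\Sigma X$. A.~Baker and B.~Richter \cite{BR} identified $H^*(\Omega\Sigma\C\bP^\infty;\Z)$ with the ring $\QSym$ of quasisymmetric functions. This ring has a basis of \newword{monomial quasisymmetric functions}
\[
M_\alpha=\sum_{i_1<\dots<i_j}x_{i_1}^{\alpha_1}\cdots x_{i_j}^{\alpha_j},
\]
indexed by the sequences $\alpha=(\alpha_1,\dots,\alpha_j)$ of positive integers. O.~Pechenik and M.~Satriano showed that the $M_\alpha$ are dual to the cells of $J\C\bP^\infty$ \cite{PS1}, and that $J_nX$ is a projective variety whenever $X$ is \cite{PS2}. Thus $J\C\bP^\infty=\bigcup_rJ_r\C\bP^r$ is a projective ind-variety.

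This work aims at a geometry for $\QSym$ that parallels the role of Grassmannians for the ring $\Sym$ of symmetric functions. Grassmannians are smooth and projective, and each known model of $\QSym$ gives up one of these properties. The space $J\C\bP^\infty$ cannot be made into a normal ind-variety \cite{PS1}. The quasisymmetric Grassmannian of N.~Bergeron, L.~Gagnon, H.~Spink, and V.~Tewari \cite{BGST} is a complex of toric varieties (see also \cite{GLL}). The stack $\cT$ of expanded pairs, whose Chow ring J.~Oesinghaus \cite{Oes} identified with $\QSym$, is smooth but has stabilizers of arbitrarily large dimension.

Our main result is that both properties can be had at once. By a \newword{smooth projective ind-variety} we mean the union of a sequence of closed embeddings of smooth connected complex projective varieties.

\begin{theorem}\label{thm:main}
There is a smooth projective ind-variety $Y_\infty=\bigcup_rY_r$ and a closed embedding of ind-varieties
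\[
J\C\bP^\infty\hookrightarrow Y_\infty
\]
that is a homotopy equivalence. In particular, $Y_\infty\simeq\Omega\Sigma\C\bP^\infty$ and $H^*(Y_\infty;\Z)\cong\QSym$.
\end{theorem}

Resolution of singularities does not lead to such a result. The normalization of $J_nX$ is $X^n$, which has forgotten quasisymmetry altogether. We keep track of quasisymmetry by means of an \emph{ordered divisor}: a divisor, allowed to cross itself, whose branches through each point are totally ordered (Definition~\ref{def:ordered}). Suppose an ordered divisor on a smooth variety $U$ has normal crossings. Let $\nu_j\colon D^{[j]}\to U$ parametrize a point together with an increasing $j$-tuple of branches through it, and let $N_1,\dots,N_j$ be the normal bundles of those branches. The \newword{multiple-point class} of $\alpha=(\alpha_1,\dots,\alpha_j)$ is
\begin{equation}\label{eq:multiple}
m_\alpha(U)=(\nu_j)_*\big(c_1(N_1)^{\alpha_1-1}\cdots c_1(N_j)^{\alpha_j-1}\big).
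\end{equation}

\begin{theorem}\label{thm:classes}
In Theorem~\ref{thm:main}, the $Y_r$ carry compatible ample ordered divisors, which have normal crossings on open sets $U_r$ with $Y_{r-1}\subset U_r\subset Y_r$. For $r>\alpha_1+\dots+\alpha_j$, the class $M_\alpha$ restricts to $m_\alpha(U_r)$ on $U_r$. Hence every quasisymmetric function restricts to the class of an algebraic cycle on every $Y_r$, and $M_{(1)}$ restricts to an ample class.
\end{theorem}

Both theorems follow from an embedding theorem. Informally, an open set is \emph{$r$-good} if the divisor has normal crossings on it and, for $j\le r$, its $j$-fold locus approximates $(\C\bP^\infty)^j$ (Definition~\ref{def:good}).

\begin{theorem}\label{thm:embedding}
Let $Z$ be a projective scheme with an ample ordered divisor, and let $r\ge1$. Then $Z$ is a closed subscheme of a smooth projective variety $Y$ with an ample ordered divisor extending that of $Z$, and $Z$ lies in an $r$-good open subset of $Y$.
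\end{theorem}

Our varieties $Y_r$ are not explicit, and we do not equip them with a torus action or an affine paving. An individual $Y_r$ may have more cohomology than $\QSym$; the excess disappears in the limit.

Several ideas in the proof are borrowed. That $\Omega\Sigma$ of a Thom space classifies immersions with ordered sheets is due to U.~Koschorke and B.~Sanderson \cite{KS}. Ordered divisors are a special case of the objects classified by $\cT$ \cite{ACFW}. Cutting by hypersurfaces to avoid a bad locus of high codimension is the method of Godeaux and Serre, which was applied to classifying spaces in \cite{Totaro} and to stacks in \cite{KV}. That method starts from a quotient stack, and the stack of prestable rational curves, which is closely related to $\cT$, is not one \cite{Kresch}. Most of our work lies in building the smooth varieties to which the method can be applied.

\medskip
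\noindent\textbf{Plan of the paper.} Section~\ref{sec:ordered} introduces ordered divisors and constructs one on $J_n\C\bP^m$. In Section~\ref{sec:ambient}, we embed $Z$ in an $r$-good quasi-projective variety. Section~\ref{sec:compact} passes to a projective variety and proves Theorem~\ref{thm:embedding}. Theorems~\ref{thm:main} and~\ref{thm:classes} are deduced in Section~\ref{sec:model}.

\section{Ordered divisors}\label{sec:ordered}

Throughout, schemes are over $\C$ and topological terms refer to the analytic topology. A map is \newword{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$.

\subsection{The James construction on Cartier divisors}

Let $\Div(V)$ be the set of effective Cartier divisors on a scheme $V$, with the empty divisor as basepoint. Then $V\mapsto J\Div(V)$ is a presheaf on the small \'etale site of any scheme $Z$ of finite type.

\begin{definition}\label{def:ordered}
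An \newword{ordered divisor} $\cD$ on $Z$ is a global section of the associated sheaf that satisfies the regularity condition below. Thus $\cD$ is given \'etale locally by a list $(D_1,\dots,D_k)$ of effective Cartier divisors, its \newword{branches}, up to inserting and deleting empty divisors. The condition is that, wherever two branches meet, their equations form a regular sequence.

The sum of the branches is a Cartier divisor $|\cD|$ on $Z$, with line bundle $\cO(\cD)$. We call $\cD$ \newword{ample} if $\cO(\cD)$ is ample. We say $\cD$ has \newword{normal crossings} if $Z$ is smooth and the branches through each point are smooth and transverse.
\end{definition}

The disjoint unions $\coprod_iD_i$ glue to a finite unramified morphism $\nu\colon D\to Z$, whose fibre over a point is the set of branches through it. We call such a morphism, \'etale locally a disjoint union of Cartier divisors, an \newword{unordered divisor}, and we use the same terminology for it. An ordering amounts to an open and closed subset of $D\times_ZD$ that is a strict total order on each geometric fibre. We pull back an ordered divisor whenever the local lists pull back to lists satisfying Definition~\ref{def:ordered}, as happens for flat morphisms.

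\begin{example}
A nodal cubic in $\bP^2$ becomes an ordered divisor once we decide which branch at the node comes first. The Whitney umbrella $x^2=y^2z$ in $\bA^2\times\Gm$ has normal crossings but no ordering, since going around $z=0$ exchanges its two branches.
\end{example}

\begin{definition}\label{def:good}
Let $\cD$ be an ordered divisor with normal crossings on $U$. The \newword{stratum} $S_j$ is the set of points on exactly $j$ branches. The \newword{framed stratum} $\widehat S_j$ is the $\Gm^j$-bundle over $S_j$ of choices of a nonzero normal vector to each branch. For an unordered divisor, a point of $\widehat S_j$ also includes a numbering of the branches.

We call $U$ \newword{$r$-good} if it is a connected quasi-projective variety, $\cD$ is ample with normal crossings, and $\widehat S_0,\dots,\widehat S_r$ are nonempty and $2r$-connected.
\end{definition}

\subsection{The ordered divisor of a James reduced product}

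\begin{lemma}[Gluing]\label{l:glue}
Let $Z$ be the pushout of a closed embedding $Z_0\to Z_1$ and a finite morphism $Z_0\to Z_2$, so that
\begin{equation}\label{eq:pushout}
0\to\cO_Z\to\cO_{Z_1}\oplus\cO_{Z_2}\to\cO_{Z_0}\to0
\end{equation}
is exact. Ordered divisors on $Z_1$ and $Z_2$ that pull back to the same ordered divisor on $Z_0$ come from a unique ordered divisor on $Z$.
\end{lemma}
\begin{proof}
Away from $Z_2$ there is nothing to prove, so replace $Z$ by its strict henselization at a point of $Z_2$. Then $Z_2$ is local, and $Z_1$ is a disjoint union of local schemes, each meeting $Z_0$. The lists on all these schemes have the same length. Choose equations for the $i$th branch on $Z_1$ and on $Z_2$. On $Z_0$ they differ by a unit, which lifts to $Z_1$. After adjusting by this unit, they define a function $t_i$ on $Z$.

Two choices of $t_i$ differ by units on $Z_1$ and $Z_2$. These units agree on $Z_0$, where $t_i$ is a nonzerodivisor, so the ideal $(t_i)$ is unique. Applying Koszul homology to \eqref{eq:pushout} shows that $t_i$ and $(t_i,t_j)$ are regular sequences. By uniqueness, these local lists glue.
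\end{proof}

Let $X=\C\bP^m$, with basepoint $e=(1:0:\dots:0)$, and let $H\subset X$ be the hyperplane on which the first coordinate vanishes. Write $H_i\subset X^n$ for the preimage of $H$ under the $i$th projection, and $W_n\subset X^n$ for the reduced locus where some entry equals $e$.

We recall the scheme structure on $J_nX$ from \cite[\S2]{PS2}. If $\Spec A\subset X$ is an open set containing $e$, and $I$ is the ideal of $e$, then $J_n\Spec A$ is the spectrum of the ring $\QSym_{n,I}(A)\subset A^{\otimes n}$. This ring is spanned by the sums
\[
\sum_{k_1<\dots<k_s}f_1^{(k_1)}\cdots f_s^{(k_s)}\qquad(f_1,\dots,f_s\in I),
\]
where $f^{(k)}$ denotes $f$ in the $k$th tensor factor. The surjection $\QSym_{n,I}(A)\to\QSym_{n-1,I}(A)$ has kernel $I^{\otimes n}$, which is also the ideal of $W_n$ in $A^{\otimes n}$. Hence $J_nX$ is the pushout of $X^n$ and $J_{n-1}X$ along $W_n$. The same description shows that $J_n\C\bP^m\to J_{n+1}\C\bP^{m+1}$ is a closed embedding.

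\begin{proposition}\label{prop:james}
The variety $J_nX$ carries an ample ordered divisor whose pullback to $X^n$ is $(H_1,\dots,H_n)$. These ordered divisors are compatible with increasing $n$ and $m$.
\end{proposition}
\begin{proof}
We induct on $n$. Since $e\notin H$, the list $(H_1,\dots,H_n)$ restricts to an ordered divisor on $W_n$. Each component of $W_n$ is a copy of $X^{n-1}$, and on it this list agrees with the pullback from $J_{n-1}X$.

Let $t_i$ be a local equation of $H_i$. The pullback to $W_n$ of the corresponding equation on $J_{n-1}X$ is a unit multiple of $t_i$ on each component. As $W_n\cap H_i\cong H\times W_{n-1}$ is reduced, this pullback is divisible by $t_i$ on $W_n$, and so is a unit multiple of $t_i$ there. Lemma~\ref{l:glue} now gives the ordered divisor, and its uniqueness statement gives compatibility. The divisor is ample because its pullback along the finite surjection $X^n\to J_nX$ is ample.
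\end{proof}

\section{Smooth ambient varieties}\label{sec:ambient}

In this section and the next, $Z$ is a projective scheme with an ample ordered divisor $\cD_Z$. We fix $r\ge1$, and an integer $k\ge r$ that bounds the number of branches through a point of $Z$.

\subsection{Extending the branches}

We first ignore the ordering. We write down equations for the branches and then let the equations vary.

\begin{proposition}\label{prop:unordered}
There is a closed embedding of $Z$ into a smooth quasi-projective variety $U'$ carrying an ample unordered divisor with normal crossings. This divisor restricts to the unordered divisor of $\cD_Z$, and its framed strata $\widehat S_0,\dots,\widehat S_r$ are nonempty and $2r$-connected.
\end{proposition}
\begin{proof}
\emph{Equations.} Put $L=\cO(\cD_Z)$, and let $\widehat Z\to Z$ be the $\Gm$-torsor on which sections of $L^a$ become functions of weight $a$. Let $\nu\colon D\to Z$ be the unordered divisor. Choose $N$ and sections $x_1,\dots,x_M$ that generate $\nu_*\nu^*L^N$, with $M>r$. They embed $D$ in the total space of $(L^N)^{\oplus M}$, and $D$ is closed in the projective completion of this bundle.

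For some $d>k$ and some $b$, the subscheme $D$ is therefore cut out in the completion by the homogenizations of polynomials
\[
F_i=\sum_{|\beta|\le d}f_{i\beta}\,x^\beta,\qquad f_{i\beta}\in H^0(Z,L^{b-N|\beta|}),\qquad 1\le i\le c.
\]
By adding zero polynomials, we arrange that $c-M>r$.

\emph{The universal family.} Consider the vector space of $c$-tuples $F$ of polynomials of degree at most $d$ on $\bA^M$. Let $B$ be the open subset where the zero scheme of $F$ in $\bP^M$ consists of at most $k$ reduced points, all in $\bA^M$. The universal zero scheme $D_B\to B$ is finite and unramified. Its branch at $(F,p)$ is smooth of codimension $c-M$, with normal space $\coker(dF_p)$. The branches are transverse, because the values of $F$ at $k$ points can be prescribed independently.

Let $\Gm$ act with weight $N$ on $\bA^M$ and with weight $b-N|\beta|$ on the coefficient of $x^\beta$. The $F_i$ give an equivariant map $\widehat Z\to B$, under which $D_B$ pulls back to $D\times_Z\widehat Z$.

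Let $B'\to B$ be the blow-up of the ideal that is \'etale locally the product of the ideals of the branches. By transversality, it is locally the fibre product of the blow-ups of the separate branches. So $B'$ is smooth, and $D_B$ pulls back to an unordered divisor $\cD'$ with normal crossings. Moreover, $\cO(-\cD')$ is ample relative to $B$. The branches pull back to Cartier divisors on $\widehat Z$, so $\widehat Z$ lifts equivariantly to $B'$.

\emph{Dividing by $\Gm$.} Choose $N'$ such that $L^{N'}$ and $L^{N'+1}$ are very ample, and choose $q>r$ sections of each that embed $Z$. They map $\widehat Z$ to $G=(\bA^q\smallsetminus0)^2$, on which $\Gm$ acts freely with weights $N'$ and $N'+1$. The quotient $Q=G/\Gm$ is a smooth open subset of a weighted projective space, with an ample line bundle $\cO_Q(1)$ that pulls back to $L$. Let
\[
U'\longrightarrow(B'\times G)/\Gm
\]
be the $\Gm$-torsor of isomorphisms between $\cO_Q(1)$ and $\cO(\cD')$. It is smooth. Both bundles restrict to $L$ on $Z$, so $Z$ lifts to $U'$. The lift is a closed embedding because $Z\to Q$ is one.

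On $U'$, the bundle $\cO(-\cD')$ is both trivial and ample relative to $(B\times G)/\Gm$. Hence $U'\to Q$ is quasi-affine, and $\cO(\cD')\cong\cO_Q(1)$ is ample on $U'$.

\emph{The framed strata.} Let $j\le r$. A frame of the $j$ branches trivializes $\cO(\cD')$, hence also $\cO_Q(1)$, and this undoes the quotient by $\Gm$. So $\widehat S_j$ is the product of $G$ with the space of tuples
\[
(F;\,p_1,\dots,p_j;\,n_1,\dots,n_j),
\]
where $F\in B$ has exactly the distinct zeros $p_1,\dots,p_j$, and $n_i\in\coker(dF_{p_i})\smallsetminus0$.

The tuples $(F;p_1,\dots,p_j)$ with the $p_i$ distinct and $F(p_i)=0$ form a vector bundle over the configuration space of $j$ points in $\bA^M$, which is $(2M-2)$-connected. We must remove the tuples for which $F$ has a further zero in $\bP^M$, or for which some $dF_{p_i}$ is not injective. Since $d>k$, interpolation shows that these loci have codimension at least $c-M$. Finally, each $n_i$ ranges over $\C^{c-M}\smallsetminus0$. As $M$, $c-M$, and $q$ all exceed $r$, the space $\widehat S_j$ is $2r$-connected.
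\end{proof}

\subsection{Extending the ordering}

An ordering is given by an idempotent function on the scheme of pairs of branches. We adjoin such an idempotent in a way that preserves smoothness. The next lemma will ensure that $Z$ lifts.

\begin{lemma}\label{l:positive}
Let $T$ be a smooth quasi-projective variety and $Z\subset T$ a projective subscheme. Let $\cF$ be a coherent sheaf on $T$ of projective dimension at most $2$ that is Tor-independent of $\cO_Z$. Let $V\to\cF$ be a map from a vector bundle. Then there is a resolution by vector bundles
\[
0\to P_2\to P_1\to P_0\to\cF\to0
\]
such that $V\to\cF$ factors through $P_0$ and the sequence
\[
H^0(Z,P_1|_Z)\to H^0(Z,P_0|_Z)\to H^0(Z,\cF|_Z)\to0
\]
is exact.
\end{lemma}
\begin{proof}
Begin with any resolution in which $V$ is a summand of $P_0$. Generating sections of a high power $\cL$ of an ample bundle embed $P_2$ as a subbundle of $P_2\otimes\cL^{\oplus n}$. By Serre vanishing, the latter bundle has no higher cohomology on $Z$. Replace $P_2$ by it, and replace $P_1$ by the pushout. Then enlarge $P_1$ in the same way, and replace $P_0$ by the pushout. The result is a resolution by vector bundles in which $P_1|_Z$ and $P_2|_Z$ have no higher cohomology. It stays exact on $Z$ by Tor-independence, and the claim follows.
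\end{proof}

\begin{proposition}\label{prop:ordered}
There is a closed embedding of $Z$ into an $r$-good variety whose ordered divisor restricts to $\cD_Z$.
\end{proposition}
\begin{proof}
Let $D'\to U'$ be the unordered divisor of Proposition~\ref{prop:unordered}. Let $\cF$ be the pushforward to $U'$ of the structure sheaf of $D'\times_{U'}D'$. If the $t_i$ are local equations of the branches, then locally
\[
\cF=\bigoplus_{i,j}\cO/(t_i,t_j).
\]
By the regularity condition on $Z$, Lemma~\ref{l:positive} applies to $\cF$. The fibre $\cF(u)$ is the algebra of functions on the ordered pairs of branches through $u$. The indicator function of the order relation is an idempotent $w_Z\in H^0(Z,\cF|_Z)$.

Use the lemma to choose a resolution $P_\bullet$ of $\cF$, and write $w\mapsto\bar w$ for $P_0\to\cF$. Apply the lemma again with $V=(P_0\otimes P_0)\oplus P_0$. This gives a resolution $P'_\bullet$, with differential $\partial$, and maps
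\[
\mu\colon P_0\otimes P_0\to P_0',\qquad\lambda\colon P_0\to P_0'
\]
that lift $w\otimes w'\mapsto\bar w\bar w'$ and $w\mapsto\bar w$. Inside the total space of $P_0\oplus P_1'$, define
\[
R=\{(u,w,g):\partial g=\mu(w\otimes w)-\lambda(w)\}.
\]
On $R$ the section $\bar w$ of $\cF$ is idempotent.

We claim that $R\to U'$ is smooth. The relative differential of the defining equation takes values in $P_0'(u)$. The $g$-directions give the image of $\partial$. Modulo that image, the $w$-directions give the map $v\mapsto(2\bar w-1)\bar v$ to $\cF(u)$, which is onto because $(2\bar w-1)^2=1$. So the relative differential is surjective, as claimed.

The idempotent $\bar w$ defines a locally constant relation on the branches over $R$. Let $U''\subset R$ be the open set of points at which this relation is a strict total order. Then $U''$ has an ordered divisor with normal crossings. It is ample because $U''\to U'$ is quasi-affine.

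Along a stratum of $U'$, all the bundle maps above have constant rank. Once the ordering is prescribed, $w$ ranges over an affine space, and then so does $g$. Hence each framed stratum of $U''$ is an iterated affine space bundle over that of $U'$. So $U''$ is $r$-good; it is connected because its dense stratum $S_0$ is.

Finally, Lemma~\ref{l:positive} lifts $w_Z$ to a section $w$ of $P_0|_Z$, and then lifts $\mu(w\otimes w)-\lambda(w)$ to a section $g$ of $P_1'|_Z$. This lifts $Z$ to $U''$, with the correct ordering.
\end{proof}

We make one further adjustment, a variant of Jouanolou's trick.

\begin{lemma}\label{l:affine}
In Proposition~\ref{prop:ordered}, the $r$-good variety $(U,\cD)$ can be chosen so that $U\smallsetminus|\cD|$ is affine.
\end{lemma}
\begin{proof}
Start with $U''$, and let $s$ be the canonical section of its ample bundle $\cO(\cD)$. Embed $U''$ in a projective space by sections of some $\cO(\cD)^N$, taking $s^N$ as the coordinate $z_0$. Let $\overline{U''}$ be the closure, and let $f_1,\dots,f_n$ be forms of one degree that cut out the boundary. They have no common zero on $Z$. So for large $b$, we can write $z_0^b=\sum a_if_i$ on $Z$, where the $a_i$ are sections of $\cO_Z(b-\deg f_i)$.

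Let $U\to U''$ be the affine space bundle of all solutions $(a_i)$ of this equation. It is $r$-good and contains $Z$. The complement of its divisor is the closed subscheme of $(\overline{U''}\smallsetminus\{z_0=0\})\times\bA^n$ defined by the same equation, and so is affine.
\end{proof}

\section{Compactification}\label{sec:compact}

\subsection{Extending an ordered divisor across the boundary}

Let $U$ be a smooth dense open subset of a projective variety $\overline U$. A \newword{model} is a blow-up of $\overline U$, with centre disjoint from $U$, on which the boundary is a Cartier divisor. Models form a cofiltered system. By Hironaka's theorem, the smooth models with simple normal crossings boundary are cofinal.

\begin{proposition}\label{prop:extend}
Let $\cD$ be an ordered divisor with normal crossings on $U$. Then $\cD$ extends to an ordered divisor on some smooth model with simple normal crossings boundary, in such a way that each branch is the closure of its restriction to $U$.
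\end{proposition}

The ordering is essential here, as the Whitney umbrella shows (see \cite{Kollar}). The first step of the proof uses the relative Riemann--Zariski space, as in \cite{Temkin}.

\begin{proof}
\emph{Step 1. Some model has a finite \'etale cover $\{V_a\}$, meaning finitely many \'etale charts, such that $\cD$ is given by a list on each $V_a\times_{\overline U}U$.}
The inverse limit of the models is quasi-compact, so it suffices to work near one of its points. We may assume that this point lies over the boundary. Let $\cO$ be its local ring, a domain, and let $\pi\in\cO$ be an equation of the boundary.

For $f\in\cO$ and $n\ge1$, the ideal $(f,\pi^n)$ is principal, since it can be blown up. As $\cO$ is local, this ideal is generated by $f$ or by $\pi^n$. So every element outside $\p=\bigcap_n\pi^n\cO$ divides a power of $\pi$. Also $\pi\p=\p$. Hence $\cO[1/\pi]$ is a local ring with maximal ideal $\p$. Call its residue field $\kappa$.

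Let $\cO^h$ be the henselization of $\cO$, and put $\p^h=\p\cO^h$. The pair $(\cO^h,\p^h)$ is henselian, and $\p^h$ is also an ideal of $\cO^h[1/\pi]$. Whether a pair is henselian depends only on the ideal, viewed as a ring without unit \cite[Tag 09XI]{Stacks}. So $(\cO^h[1/\pi],\p^h)$ is henselian.

Let $D\to U$ be the unordered divisor of $\cD$. Its fibre over $\kappa$ is a disjoint union of copies of $\Spec\kappa$, because the Galois group preserves the ordering. This decomposition lifts over $\cO^h[1/\pi]$, since $D\to U$ is finite. Each piece is a closed subscheme of the base, by Nakayama's lemma. The order relation is open and closed in $D\times_UD$, so it is determined modulo $\p^h$. Thus $\cD$ is given by a list over $\cO^h[1/\pi]$, and this list spreads out to an \'etale neighbourhood on some model.

\emph{Step 2. Let $V$ be \'etale over a model, and let $C,C'$ be disjoint closed subsets of $V\times_{\overline U}U$. Their closures become disjoint after passing to any sufficiently high smooth model $Y$.}
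Let $V'\to V$ be the blow-up of the sum of the ideals of the two closures. The closures of $C$ and $C'$ in $V'$ are disjoint. The map from $V'$ to the model is flat over $U$. By the flattening theorem \cite[I.5.2.2]{RG}, the strict transform $V''$ of $V'$ is flat over every sufficiently high model $Y$. It is then quasi-finite over $Y$.

Let $V_Y$ be the pullback of $V$ to $Y$. The map $V''\to V_Y$ is proper, birational, and quasi-finite, and its target is smooth. So it is an isomorphism. Hence $V_Y$ maps to $V'$, and the closures of $C$ and $C'$ in $V_Y$ are disjoint.

\emph{Step 3. Gluing.}
Over the overlap of two charts from Step 1, and above $U$, the scheme $D$ is decomposed by two lists. Let $D_{ij}$ be the part that is $i$th in the first list and $j$th in the second, viewed as a closed subset of the base. If two distinct parts $D_{ij}$ and $D_{i'j'}$ meet, then $(i-i')(j-j')>0$. By Step 2, we may pass to a smooth model with simple normal crossings boundary on which the same is true of their closures, for all overlaps.

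On each chart, replace every branch by its closure, which is a Cartier divisor since the model is smooth. Near any point of an overlap, both lists now equal the list of those closures $\overline{D_{ij}}$ that contain the point. So the lists glue. Two branches have no common component, because they have none over $U$. On a smooth variety, this is the regularity condition.
\end{proof}

\subsection{Restoring ampleness}

The extended divisor need not be ample. Adding boundary components with fractional coefficients makes it ample, but we cannot clear denominators without changing the divisor on $Z$. We therefore extract roots, and then cut away the points with stabilizers.

We use the following Lefschetz theorem \cite[Part II, \S1.2]{GM}. Let $P$ be a projective variety with a Whitney stratification, and let $S\subset P$ be a smooth locally closed union of strata, of pure dimension $s$. If a hypersurface section $T$ is transverse to every stratum, then $S\cap T\to S$ is $(s-1)$-connected. (By Thom's isotopy lemma, such a $T$ is as good as a generic one.)

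\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $(U,\cD)$ be as in Lemma~\ref{l:affine}, and let $s$ be the canonical section of $\cO(\cD)$.

\emph{An ample $\mathbb Q$-divisor.} Embed $U$ in a projective space by sections of some $\cO(\cD)^N$. Include among them $s^N$, and $s^Nf$ for a finite set of generators $f$ of the ring of functions on $U\smallsetminus|\cD|$. Then $U\smallsetminus|\cD|$ is closed in the chart $s^N\neq0$. So the boundary of the closure $\overline U$ lies in the hyperplane $s^N=0$.

Let $Y'\to\overline U$ be the model of Proposition~\ref{prop:extend}, with ordered divisor $\cD'$ and boundary components $E_1,\dots,E_l$. The hyperplane pulls back to $N|\cD'|+\sum h_iE_i$, with every $h_i>0$. Subtracting a small multiple of the exceptional divisor gives an ample $\mathbb Q$-divisor
\[
A=|\cD'|+\sum_i\frac{m_i}{a}E_i,\qquad a,m_i\in\Z_{>0}.
\]
We take $a$ so large and divisible that each $A-E_i/a$ is also ample.

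\emph{A projective bundle over a root stack.} Let $\cY\to Y'$ be the stack of $a$th roots of $E_1,\dots,E_l$ \cite{Cadman}. It is a smooth proper Deligne--Mumford stack, isomorphic to $Y'$ over $U$. It has Cartier divisors $\varepsilon_i=E_i/a$, with line bundles $\Lambda_i$. The stabilizer of a point is a product of groups $\mu_a$, one for each $E_i$ through the point, and it acts faithfully on $\bigoplus_i\Lambda_i$.

Let $\delta$ be the largest dimension of a Zariski tangent space of $Z$, and fix $n>2\delta+k+3r+2$. Let $\cP\to\cY$ be the projective bundle of rank one quotients of
\[
V=(\cO\oplus\Lambda_1^{-1}\oplus\dots\oplus\Lambda_l^{-1})^{\oplus n}.
\]
The first summand $\cO$ gives a section of $\cO_{\cP}(1)$; call its zero divisor $H_\infty$. Give $\cP$ the ordered divisor obtained by pulling back $\cD'$ and appending
\[
H_\infty+\sum_im_i\varepsilon_i
\]
as a single last branch. This branch shares no component with the others.

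The line bundle of this ordered divisor is $\cL=\cO_{\cP}(1)\otimes\cO(A)$. Every summand of $V\otimes\cO(A)$ is ample. Hence a power of $\cL$ descends to an ample bundle on the coarse space $P$ of $\cP$, and $P$ is projective.

A nontrivial element of a stabilizer of $\cY$ acts on $V$ with at least two eigenvalues, each of multiplicity at least $n$. So $\cP\to P$ is an isomorphism outside a closed subset $\Sigma\subset P$ of codimension at least $n$.

Each $\Lambda_i$ is trivial on $U$. So the complement $P^\circ$ of the last branch is the product of $U$ with an affine space, and its ordered divisor is pulled back from $U$. Thus $P^\circ$ is $r$-good. We embed $Z$ in $P^\circ$ as $Z\times\{0\}$.

\emph{Cutting down.} Choose a Whitney stratification of $P$ that restricts on $P^\circ$ to the stratification by the $S_j$. We require that $\Sigma$, the support of the ordered divisor, and the locus where two branches meet be unions of strata. Now cut $P$ successively by $\dim P-n+1$ general hypersurfaces of large degree that contain $Z$.

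We check, as in \cite{AK}, that each hypersurface is transverse to all strata of the variety being cut. Away from $Z$, this is Bertini's theorem. A stratum $S$ that meets $Z$ has dimension at least $n-1-k>2\delta$. At a point $z\in S\cap Z$, the differentials of the equations of $Z$ span a subspace of $T_z^*S$ of dimension at least $\dim S-\delta>\dim Z$. So tangency at $z$ is a condition of codimension greater than $\dim Z$. A general hypersurface is therefore tangent to $S$ at no point of $Z$.

Let $Y$ be the resulting projective variety, of dimension $n-1$. It contains $Z$. By transversality it misses $\Sigma$ and is smooth, and it meets the branches and their pairwise intersections properly. So it inherits an ample ordered divisor, which has normal crossings on $Y\cap P^\circ$.

By the Lefschetz theorem, $Y$ is connected, and $S_j\cap Y\to S_j$ is $(2r+1)$-connected for $j\le r$. The same then holds for the framed strata, which are torus bundles over the strata. Hence $Y\cap P^\circ$ is $r$-good.
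\end{proof}

\section{The smooth projective model}\label{sec:model}

Put $K_r=J_r\C\bP^r$, with the ordered divisor of Proposition~\ref{prop:james}. An $r$-good variety containing $K_r$ has the same homotopy type as $K_r$ in a range of degrees.

\begin{lemma}\label{l:connected}
If $K_r\subset U$, where $U$ is $r$-good and its ordered divisor restricts to that of $K_r$, then $K_r\to U$ is $(2r-1)$-connected.
\end{lemma}
\begin{proof}
Write $X=\C\bP^r$, and let $U^{\le j}$ be the open set of points on at most $j$ branches. Then $J_jX\subset U^{\le j}$ for $j\le r$. The branches pull back to $H_1,\dots,H_j$ on $X^j$. So $X^j\to U^{\le j}$ is transverse to $S_j$, and the preimage of $S_j$ is $H^j$.

Since $X\smallsetminus H$ contracts to $e$, excision, the K\"unneth formula, and the Thom isomorphism give
\[
H_i(J_jX,J_{j-1}X)\cong H_i(X^j,W_j)\cong H_i(X^j,X^j\smallsetminus H^j)\cong H_{i-2j}(H^j).
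\]
Likewise $H_i(U^{\le j},U^{\le j-1})\cong H_{i-2j}(S_j)$. By transversality, the map between these relative groups is induced by $H^j\to S_j$.

The pullback of $\widehat S_j$ to $H^j$ is $(\C^r\smallsetminus0)^j$, which is $(2r-2)$-connected. As $\widehat S_j$ is $2r$-connected, the map $H^j\to S_j$ is $(2r-1)$-connected. By induction on $j$, we get $H_i(U^{\le j},J_jX)=0$ for $i\le2r-1$ and $j\le r$. The strata with $j>r$ have complex codimension greater than $r$, so $H_i(U,K_r)=0$ for $i\le2r-1$.

The space $K_r$ is simply connected, since its cells have even dimension. So is $U$, since it is smooth and has the simply connected dense Zariski open subset $S_0$. The lemma follows from the relative Hurewicz theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_0=K_0$ be a point. Suppose we have a smooth projective variety $Y_{r-1}\supset K_{r-1}$, with an ample ordered divisor extending that of $K_{r-1}$. Glue $Y_{r-1}$ to $K_r$ along their common closed subscheme $K_{r-1}$ \cite{Ferrand}, and call the result $Z$. By Lemma~\ref{l:glue}, the proper scheme $Z$ has an ordered divisor. This divisor is ample on both pieces, so it is ample and $Z$ is projective.

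Theorem~\ref{thm:embedding} gives a smooth projective variety $Y_r$ and an $r$-good open subset $U_r$ with
\[
Y_{r-1}\cup K_r=Z\subset U_r\subset Y_r.
\]
Put $Y_\infty=\bigcup_rY_r$. As $K_r\cap Y_{r-1}=K_{r-1}$ for all $r$, the inclusion $J\C\bP^\infty=\bigcup_rK_r\subset Y_\infty$ is a closed embedding.

A compact subset of $Y_\infty$ lies in some $Y_{r-1}$, and hence in $U_r$ for all large $r$. So every element of $\pi_i(Y_\infty,J\C\bP^\infty)$ comes from $\pi_i(U_r,K_r)$ for all large $r$. By Lemma~\ref{l:connected}, this element is trivial. Thus the inclusion is a weak equivalence. Both spaces are increasing unions of compatibly triangulable spaces, so it is a homotopy equivalence. The remaining claims follow from \cite{James} and \cite{BR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $X=\C\bP^r$, and suppose that $r>\alpha_1+\dots+\alpha_j$. The map $X^r\to U_r$ is transverse to $\nu_j$. The pullback of $D^{[j]}$ is the disjoint union of the $H_{i_1}\cap\dots\cap H_{i_j}$ for $i_1<\dots<i_j$. Writing $x_i$ for the class of $H_i$, we see from \eqref{eq:multiple} that $m_\alpha(U_r)$ pulls back to
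\[
\sum_{1\le i_1<\dots<i_j\le r}x_{i_1}^{\alpha_1}\cdots x_{i_j}^{\alpha_j}.
\]
This is also the pullback of $M_\alpha$. In this degree, $H^*(U_r)\to H^*(K_r)$ is injective by Lemma~\ref{l:connected}. The map $H^*(K_r)\to H^*(X^r)$ is injective too, because $X^r\to K_r$ is onto on cellular homology. So $m_\alpha(U_r)$ is the restriction of $M_\alpha$.

Each $Y_r$ lies in $U_{r'}$ for all $r'>r$. Hence $M_\alpha$ restricts to an algebraic class on $Y_r$. Finally, $m_{(1)}$ is the class of the ample divisor.
\end{proof}

\begin{remark}
The construction also relates $J\C\bP^\infty$ to the stack of expanded pairs, as requested in \cite{PS1}. A list of $n$ Cartier divisors defines a map to $[\bA^n/\Gm^n]$, and $\cT$ is obtained by gluing these stacks along the insertion of empty divisors \cite{ACFW}. So our ordered divisors give morphisms
\[
J\C\bP^\infty\hookrightarrow Y_\infty\to\cT.
\]
The isomorphism of \cite{Oes} is defined by pulling back to the stacks $[\bA^n/\Gm^n]$. On $X^n$, our morphism is the map to $[\bA^n/\Gm^n]$ given by $(H_1,\dots,H_n)$. Therefore pullback identifies the Chow ring of $\cT$ with the cohomology rings of $Y_\infty$ and of $J\C\bP^\infty$, compatibly with the three identifications with $\QSym$.
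\end{remark}

\end{document}
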